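# The Galois correspondence for commutative algebras in non-finite braided tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu and Yadav constructed a Galois connection between the subalgebras of a simple commutative algebra $A$ in a *finite* braided tensor category $\mathcal B$ and the tensor subcategories of $\mathcal B_A$, and computed its closure operators. We compute both closure operators in an arbitrary braided tensor category, assuming only that $\mathcal B_A$ is a tensor category. Their formula for subcategories always holds. Their formula for subalgebras holds up to an explicit saturation, which is unnecessary when $\mathcal B$ has moderate growth. For Hopf algebras in such categories we also prove Takeuchi's correspondence for all coideal subalgebras, normal or not.

## 1. Introduction

The ground field is algebraically closed, of any characteristic. Tensor categories and duals are as in [EGNO]. Objects have finite length $\ell$, but there may be infinitely many simple objects and no nonzero projectives. Algebras and modules are objects of the category itself, except in §8. Tensor subcategories are full, contain the unit, and are closed under subquotients, finite direct sums, tensor products and duals. Their join is written $\vee$.

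Let $A$ be a commutative algebra in a braided tensor category $(\mathcal B,c)$. Let $A'$ be the largest subobject of $A$ in the Müger center; it is a subalgebra. A right module $(M,r)$ is *local* if $r\,c_{A,M}c_{M,A}=r$. For a subalgebra $B\subseteq A$ and a tensor subcategory $\mathcal E\subseteq\mathcal B_A$, put

$$\beta(B)=\{M\in\mathcal B_A: M\text{ is local over }B\},$$

$$\alpha(\mathcal E)=\text{the largest subalgebra }B\text{ with }\mathcal E\subseteq\beta(B).$$

### Known results

For connected étale algebras in nondegenerate braided fusion categories, the correspondence is due to Davydov, Müger, Nikshych and Ostrik [DMNO, Theorem 4.10, Remark 4.12]. Dong, Ng, Ren and Xu [DNRX1, DNRX2] describe it through fusion actions in modular fusion categories.

The most general previous result known to me is that of Shimizu and Yadav [SY, Theorem 4.7]. If $\mathcal B$ is **finite** and $A$ is simple, then

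$$\beta\alpha(\mathcal E)=\mathcal E\vee\mathcal B_A^{\rm loc},\qquad \alpha\beta(B)=\langle B,A'\rangle_{\rm alg}.\tag{1.1}$$

Their maps agree with ours by [SY, Lemma 4.4, Theorem 4.7]. Their proof compares Frobenius–Perron dimensions of categories, using [SY2]. These dimensions are defined only in the finite case.

### New results

Call $A$ *exact* if $\otimes_A$ is exact in both variables. A commutative algebra is simple and exact precisely when $\mathcal B_A$ is a tensor category, so this is the hypothesis needed to pose the problem. In a finite category, simple algebras are exact [CSZ, Theorem 7.1].

For a subalgebra $B\subseteq A$, let

$$\widehat B=\ker\big(A\to A\otimes_BA,\ \ a\mapsto a\otimes1-1\otimes a\big).$$

This is the dominion of $B$ in $A$. Call $B$ *saturated* if $\widehat B=B$.

**Theorem A.** *Let $A$ be a simple exact commutative algebra in any braided tensor category $\mathcal B$. Then $\alpha$ and $\beta$ are well defined, form an order-reversing Galois connection, and satisfy*

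$$\beta\alpha(\mathcal E)=\mathcal E\vee\mathcal B_A^{\rm loc},\qquad \alpha\beta(B)=\widehat{\langle B,A'\rangle}_{\rm alg}.$$

*Hence the tensor subcategories containing $\mathcal B_A^{\rm loc}$ correspond bijectively to the saturated subalgebras containing $A'$.*

The category $\mathcal B$ has *moderate growth* if, for each $X$, the length $\ell(X^{\otimes n})$ grows at most exponentially. Finite tensor categories have moderate growth. So does every category with a fiber functor, for example finite-dimensional representations of quantum groups at arbitrary $q$.

**Theorem B.** *If moreover $\mathcal B$ has moderate growth, then every subalgebra $B\supseteq A'$ is simple, exact and saturated, and $A$ is faithfully flat over $B$. Thus (1.1) holds as written, and the lattices $[A',A]_{\rm alg}$ and $[\mathcal B_A^{\rm loc},\mathcal B_A]_\otimes$ are anti-isomorphic.*

Theorem B contains the theorem of [SY]. Theorem A is deduced from the following correspondence, in which $A'$ is no longer an obstruction.

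**Theorem C.** *In the setting of Theorem A, the lattice of all saturated subalgebras of $A$ is anti-isomorphic to the lattice of tensor subcategories of ${}_A\mathcal B_A$ containing $\mathcal B_A$.*

The method also applies to Hopf algebras.

**Theorem D.** *Let $H$ be a Hopf algebra in a braided tensor category of moderate growth. Then $H$ is faithfully flat as a right module over every left coideal subalgebra. The maps $K\mapsto H/HK^+$ and $C\mapsto H^{{\rm co}\,C}$ are inverse bijections between all left coideal subalgebras and all quotient left $H$-module coalgebras of $H$. Normal left coideal subalgebras correspond to quotient Hopf algebras.*

For vector spaces this is due to Skryabin [Sk]. For *normal* coideal subalgebras in *finite* categories, the bijection is [SY, Theorem 5.1]. The non-normal case is asked for in [SY, Question 5.3], and Theorem D answers that question in moderate growth.

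We write morphisms using elements when no braiding is involved, or when the category is symmetric.

## 2. Bimodules

In §§2–4, $A$ is simple, exact and commutative. Write

$$\mathcal C=\mathcal B_A,\qquad \mathcal L=\mathcal B_A^{\rm loc},\qquad \mathcal A={}_A\mathcal B_A.$$

Exactness of $A$ is equivalent to rigidity of $\mathcal A$; see [CS, §3.2], where exact algebras are called absolutely flat. So $\mathcal A$ is a tensor category.

A right module $(M,r)$ gives bimodules $M^+$ and $M^-$, with left actions $r\,c_{A,M}$ and $r\,c_{M,A}^{-1}$ respectively. For a bimodule $V$, we form $V^+$ from its underlying right module. The following facts are standard and hold for any commutative algebra ([P], [EGNO, §8.8]).

* The functors $M\mapsto M^\pm$ identify $\mathcal C$ with full subcategories $\mathcal C^\pm\subseteq\mathcal A$ closed under subquotients, direct sums and $\otimes_A$. The monoidal structure of $\mathcal C$ is that of $\mathcal C^+$, and $\mathcal C^+\cap\mathcal C^-=\mathcal L$.
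* Forgetting the right action identifies $\mathcal C^+$ with the category of left modules.
* The functors $F^\pm(X)=(X\otimes A)^\pm$ are monoidal.
* The braiding $c_{M,N}$ induces a natural isomorphism of bimodules
$$M^-\otimes_AN^+\cong N^+\otimes_AM^-.\tag{2.1}$$
In particular, $(M\otimes_AN)^-\cong N^-\otimes_AM^-$.

The isomorphism (2.1) is the relative braiding of $\alpha$-induction. It exists because $c_{M,N}(r_M\otimes1-1\otimes l_N)$ equals $1\otimes l_M-r_N\otimes1$ precomposed with a braiding isomorphism. Here $l$ and $r$ denote left and right actions.

Every module is a quotient of a free module, and $F^\pm$ preserve duals. Hence $\mathcal C^\pm$ are closed under duals, and every module embeds in a free module. The map $\mathcal E\mapsto\mathcal E^-$ matches the tensor subcategories of $\mathcal C$ with those of $\mathcal C^-$. In Theorem C, $\mathcal B_A$ is embedded as $\mathcal C^+$.

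For a subalgebra $B\subseteq A$, define

$$\mathcal D(B)=\{V\in\mathcal A:\ l_V=r_V\,c_{A,V}\text{ on }B\otimes V\}.$$

**Lemma 2.1.** *The category $\mathcal D(B)$ is a tensor subcategory of $\mathcal A$ containing $\mathcal C^+$ and $A\otimes_BA$. Moreover, $\mathcal D(B)\cap\mathcal C^-=\beta(B)^-$.*

*Proof.* The object $F^-(B)$ has a half-braiding in $\mathcal A$,

$$\sigma_V:\ F^-(B)\otimes_AV\cong B\otimes V\xrightarrow{c_{B,V}}V\otimes B\cong V\otimes_AF^-(B).$$

Let $q:F^-(B)\to A$ be multiplication. The condition defining $\mathcal D(B)$ reads $q\otimes1_V=(1_V\otimes q)\sigma_V$. This condition passes to subquotients and sums by naturality, and to tensor products by the hexagon axiom. It passes to duals because the half-braidings with $V^*$ and ${}^*V$ are obtained from $\sigma_V$ by taking mates and inverses.

The condition also says that $V$, as a $B$-bimodule, is of type $+$. This holds for objects of $\mathcal C^+$, in particular for $A$, and hence for $A\otimes_BA$. For $V=M^-$ it says that $M$ is local over $B$. ∎

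In particular, $\beta(B)$ is a tensor subcategory.

## 3. Proof of Theorem C

The model for this section is Sweedler's coring form of the Jacobson–Bourbaki theorem [Sw]. Step 1 of Proposition 3.2 is a Hopf-module argument in the spirit of [KT]. Step 2 is the key step in the proof of the Gabriel–Popescu theorem.

Fix a tensor subcategory $\mathcal D$ with $\mathcal C^+\subseteq\mathcal D\subseteq\mathcal A$. By finite length, each bimodule $W$ has a largest quotient $\Lambda W$ in $\mathcal D$. The functor $\Lambda$ is left adjoint to the inclusion. For $V,Z\in\mathcal D$,

$$\operatorname{Hom}(V\otimes_AW,Z)=\operatorname{Hom}(W,{}^*V\otimes_AZ)=\operatorname{Hom}(V\otimes_A\Lambda W,Z).$$

So $\Lambda(V\otimes_AW)=V\otimes_A\Lambda W$, and similarly on the other side.

Let $Q=Q_{\mathcal D}=\Lambda(A\otimes A)$, and let $e:\mathbb 1\to Q$ be the image of $1\otimes1$. For $V\in\mathcal D$ we obtain

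$$\Lambda(V\otimes A)=V\otimes_AQ,\qquad \Lambda(A\otimes V)=Q\otimes_AV.\tag{3.1}$$

The quotient maps are $v\otimes a\mapsto v\otimes ea$ and $a\otimes v\mapsto ae\otimes v$.

Bimodule maps $Q\to V$ with $V\in\mathcal D$ correspond, by evaluation at $e$, to morphisms $\mathbb 1\to V$. Hence $Q$ is a coalgebra in $\mathcal D$, with $\Delta(e)=e\otimes e$ and $\varepsilon(e)=1$.

**Lemma 3.1.**

(a) *Every $V\in\mathcal D$ is a quotient of an object of the form $Q\otimes_AW^+$, and also a subobject of an object of this form.*

(b) *The functor $\Phi(N)=\Lambda(N\otimes A)$ on left $A$-modules is exact.*

*Proof.* The bimodule $A\otimes V$ depends only on the right action on $V$. So (3.1) gives $Q\otimes_AV\cong Q\otimes_AV^+$ for all $V\in\mathcal D$. Now (a) follows from the epimorphism $\varepsilon\otimes1:Q\otimes_AV\to V$ and the monomorphism $\mathrm{coev}\otimes1:V\to Q\otimes_A(Q^*\otimes_AV)$.

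For (b), regard $N$ as an object of $\mathcal C^+$. Then $\Phi(N)=N\otimes_AQ$ by (3.1). ∎

Let $B_{\mathcal D}\subseteq A$ be the equalizer of the maps $a\mapsto ae$ and $a\mapsto ea$ from $A$ to $Q$. It is a subalgebra.

**Proposition 3.2.** *Put $B=B_{\mathcal D}$. The canonical map $A\otimes_BA\to Q$ is an isomorphism, and $-\otimes_BA$ is exact.*

*Proof.* By a *comodule* we mean a right $A$-module $M$ with an $A$-linear coaction $\rho:M\to M\otimes_AQ$. Let $M^{\rm co}$ be the equalizer of $\rho$ and $m\mapsto m\otimes e$. It is a $B$-submodule of $M$.

Since $-\otimes_AQ$ is exact, kernels of comodule maps are comodules, and $(-)^{\rm co}$ is left exact. The free module $X\otimes A$ is a comodule via $x\otimes a\mapsto x\otimes ea$, and $(X\otimes A)^{\rm co}=X\otimes B$. The action map $M^{\rm co}\otimes A\to M$ is a comodule map.

*Step 1: this action map is an epimorphism for every comodule $M$.*

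First let $V$ be a comodule in $\mathcal D$, meaning that $V\in\mathcal D$ and $\rho$ is a bimodule map. Then

$$0\to V^{\rm co}\to V\xrightarrow{\rho-(-\otimes e)}V\otimes_AQ$$

is an exact sequence of left $A$-modules. Applying $\Phi$ and using (3.1) gives an exact sequence

$$0\to\Phi(V^{\rm co})\to V\otimes_AQ\xrightarrow{\rho\otimes1-1\otimes\Delta}V\otimes_AQ\otimes_AQ.$$

The last map is identified by evaluating on $v\otimes ea$. By coassociativity, $\rho(V)$ lies in its kernel. That kernel is the image of $V^{\rm co}\otimes A$ under $v\otimes a\mapsto v\otimes ea$. Applying $1\otimes\varepsilon$ proves the claim for $V$.

For general $M$, put $D={}^*Q\in\mathcal D$. Then $-\otimes_AD$ is left adjoint to $-\otimes_AQ$. The object $D$ is an algebra in $\mathcal D$, and taking mates identifies comodules with right $D$-modules. Thus $D$ is a comodule in $\mathcal D$, and the composite $M\otimes D\to M\otimes_AD\to M$ is an epimorphism of comodules. The claim holds for $D$. It therefore holds for $M\otimes D$, whose coinvariants are $M\otimes D^{\rm co}$, and so for the quotient $M$.

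*Step 2: for every $B$-submodule $N\subseteq M^{\rm co}$, the map $N\otimes_BA\to M$ is a monomorphism.*

Let $K=\ker(N\otimes A\to M)$. It is a comodule, and $K^{\rm co}$ is the kernel of the action $N\otimes B\to N$. So the projection $N\otimes A\to N\otimes_BA$ kills $K^{\rm co}$. This projection is right $A$-linear, so by Step 1 it kills $K$. This proves Step 2.

*Step 3: conclusion.*

Apply Step 2 to $M=Q$ and $N=Ae$. The map $a\mapsto ae$ is right $B$-linear and is split by $\varepsilon$, so $N\cong A$. Hence the epimorphism $A\otimes_BA\to Q$ is an isomorphism.

Next apply Step 2 to $M=X\otimes A$. It shows that $T=-\otimes_BA$ preserves monomorphisms into free modules. Any inclusion of right $B$-modules has the form $P'/K\subseteq P/K$ with $P$ free. Since $TK\subseteq TP'\subseteq TP$ and $T$ is right exact, $T$ preserves this inclusion too. ∎

Theorem C follows from the next statement.

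**Proposition 3.3.** *For all subalgebras $B$ and all tensor subcategories $\mathcal D\supseteq\mathcal C^+$,*

$$\mathcal D(B_{\mathcal D})=\mathcal D,\qquad B_{\mathcal D(B)}=\widehat B,\qquad \mathcal D\subseteq\mathcal D(B)\iff B\subseteq B_{\mathcal D}.$$

*If $B$ is saturated, then $-\otimes_BA$ is exact.*

*Proof.* Let $V\in\mathcal D(B)$ and $v:\mathbb 1\to V$. Naturality of the braiding gives

$$bv=vb\quad\text{as maps }B\to V.\tag{3.2}$$

So every bimodule map $A\otimes A\to V$ factors through $A\otimes_BA$. By Lemma 2.1, $Q_{\mathcal D(B)}=A\otimes_BA$, and hence $B_{\mathcal D(B)}=\widehat B$.

By Proposition 3.2, the categories $\mathcal D$ and $\mathcal D(B_{\mathcal D})$ have the same object $Q$. They coincide by Lemma 3.1(a).

If $\mathcal D\subseteq\mathcal D(B)$, then (3.2) with $v=e$ gives $B\subseteq B_{\mathcal D}$. Conversely, if $B\subseteq B_{\mathcal D}$, then $\mathcal D=\mathcal D(B_{\mathcal D})\subseteq\mathcal D(B)$. The last assertion is Proposition 3.2 for $\mathcal D(B)$. ∎

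## 4. Proof of Theorem A

The next lemma replaces subquotients by subobjects. It takes the place of the dimension counts in [SY].

**Lemma 4.1.** *Let $\mathcal E\subseteq\mathcal C$ be a tensor subcategory. Every object of $\mathcal D=\mathcal E^-\vee\mathcal C^+$ embeds in $E^-\otimes_AM^+$ for some $E\in\mathcal E$ and $M\in\mathcal C$.*

*Proof.* By (2.1), the subquotients of such objects form a tensor subcategory, which must be $\mathcal D$. So there are a subobject $V\subseteq E^-\otimes_AM^+$ and an epimorphism $p:V\to Q=Q_{\mathcal D}$.

In right $A$-modules, let $W$ be the pullback of $p$ along $A\to Q$, $a\mapsto ea$. It comes with a map $j:W\to V$ and an epimorphism $s:W\to A$ such that $pj(w)=e\,s(w)$. By (3.1), the bimodule map $A\otimes W\to V$, $a\otimes w\mapsto a\,j(w)$, induces

$$f:Q\otimes_AW^+\to V\qquad\text{with}\qquad pf=1_Q\otimes s.$$

Let $f^\sharp:Q\to V\otimes_A(W^+)^*$ be its mate. Then $(p\otimes1)f^\sharp=1_Q\otimes s^*$ is a monomorphism, so $f^\sharp$ is one too. Thus $Q$ embeds in $E^-\otimes_AM^+\otimes_A(W^+)^*$. Lemma 3.1(a) finishes the proof. ∎

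**Lemma 4.2.**

(a) $\mathcal C^-\cap(\mathcal E^-\vee\mathcal C^+)=(\mathcal E\vee\mathcal L)^-$.

(b) *If $\mathcal D$ is a tensor subcategory with $\mathcal C^+\subseteq\mathcal D\subseteq\mathcal C^-\vee\mathcal C^+$, then $\mathcal D=(\mathcal D\cap\mathcal C^-)\vee\mathcal C^+$.*

*Proof.* In both parts the inclusion $\supseteq$ is clear.

(a) Let $V$ belong to the left side, and embed it in $E^-\otimes_AM^+$ by Lemma 4.1. Let $L$ be the image of the mate $(E^-)^*\otimes_AV\to M^+$. Then $L\in\mathcal C^-\cap\mathcal C^+=\mathcal L$, and the embedding factors through $E^-\otimes_AL$.

(b) Embed $V\in\mathcal D$ in $E^-\otimes_AM^+$ with $E,M\in\mathcal C$. The image $Y$ of the mate $V\otimes_A{}^*(M^+)\to E^-$ lies in $\mathcal D\cap\mathcal C^-$, and the embedding factors through $Y\otimes_AM^+$. ∎

**Proof of Theorem A.** By Lemma 2.1 and Proposition 3.3,

$$\mathcal E\subseteq\beta(B)\iff\mathcal E^-\vee\mathcal C^+\subseteq\mathcal D(B)\iff B\subseteq B_{\mathcal E^-\vee\mathcal C^+}.$$

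So $\alpha(\mathcal E)$ exists, the two maps form a Galois connection, and

$$\alpha(\mathcal E)=B_{\mathcal E^-\vee\mathcal C^+},\qquad \mathcal D(\alpha(\mathcal E))=\mathcal E^-\vee\mathcal C^+.\tag{4.1}$$

Intersect the second equality with $\mathcal C^-$. Lemma 4.2(a) gives $\beta\alpha(\mathcal E)=\mathcal E\vee\mathcal L$.

Next we show that $\alpha(\mathcal C)=A'$. Every module is local over $A'$. Conversely, suppose that every free module $X\otimes A$ is local over $B$. Restricting the locality equation to $X\otimes\mathbb 1\otimes B$ gives $c_{B,X}c_{X,B}=1$, so $B\subseteq A'$. By (4.1), $A'$ is saturated and

$$\mathcal D(A')=\mathcal C^-\vee\mathcal C^+.\tag{4.2}$$

Finally, put $B_1=\langle B,A'\rangle_{\rm alg}$. The algebra $\alpha\beta(B)$ contains both $B$ and $\alpha(\mathcal C)=A'$. Hence $B\subseteq B_1\subseteq\alpha\beta(B)$, and so $\beta(B_1)=\beta(B)$. By (4.2), Lemma 4.2(b) applies to $\mathcal D(B_1)$ and gives $\mathcal D(B_1)=\beta(B_1)^-\vee\mathcal C^+$. Therefore

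$$\alpha\beta(B)=\alpha\beta(B_1)=B_{\mathcal D(B_1)}=\widehat{B_1}.\qquad∎$$

## 5. Consequences of moderate growth

### Dimension functions

A *dimension function* on a tensor category is a ring homomorphism $d$ from its Grothendieck ring to $\mathbb R$ that is positive on nonzero objects. We construct one by a fixed point argument of Krein–Rutman type.

**Lemma 5.1.** *A finitely generated braided tensor category of moderate growth has a dimension function.*

*Proof.* Let $V$ be a generator and $u=[\mathbb 1\oplus V\oplus V^*]$. The real Grothendieck ring $G$ is commutative. Order it coefficientwise in the basis of simple objects. Since $V^{**}\cong V$, every $x\ge0$ satisfies $x\le au^n$ for some $a$ and $n$. In particular, the simple classes $s_1,s_2,\dots$ form an at most countable set.

Choose $\lambda>\limsup_n\ell(u^n)^{1/n}$. Let $P_0$ be the set of linear forms $\varphi:G\to\mathbb R$ satisfying

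$$\varphi(1)=1,\qquad \varphi(x)\ge0\ \text{ and }\ \varphi(ux)\le\lambda\varphi(x)\quad\text{for all }x\ge0.$$

This set is convex. It is compact for pointwise convergence, because $0\le x\le au^n$ implies $0\le\varphi(x)\le a\lambda^n$. It is nonempty, because it contains a positive multiple of $x\mapsto\sum_{n\ge0}\lambda^{-n}\ell(u^nx)$.

We construct nonempty compact convex sets $P_0\supseteq P_1\supseteq\cdots$ of the form

$$P_i=\{\varphi\in P_{i-1}:\varphi(s_ix)=d_i\varphi(x)\text{ for all }x\}.$$

Given $P_{i-1}$, consider the continuous map $\varphi\mapsto\varphi\big((1+s_i)\,\cdot\,\big)/\varphi(1+s_i)$. Since $G$ is commutative, it preserves $P_{i-1}$. By the Schauder–Tychonoff theorem it has a fixed point $\varphi$. Taking $d_i=\varphi(s_i)$ gives $\varphi\in P_i$.

By compactness there is $d\in\bigcap_iP_i$. It is a ring homomorphism and is nonnegative on objects. For $X\ne0$ we have $d(X)d(X^*)\ge d(\mathbb 1)=1$, so $d(X)>0$. ∎

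### A criterion for flatness

Let $R$ be a nonzero algebra in a tensor category with a dimension function $d$, and let $M\neq0$ be a right $R$-module. For left $R$-modules $N$, define

$$t(N)=d(M\otimes_RN),\qquad \mu=\sup_{N\ne0}\frac{t(N)}{d(N)},\qquad h(N)=\mu\,d(N)-t(N).$$

Here $0<d(M)/d(R)\le\mu\le d(M)$. We have $h\ge0$ and $h(N\otimes X)=h(N)d(X)$. By right exactness, $h(N)\ge h(N')+h(N/N')$ for $N'\subseteq N$. So $h$ does not increase on passing to submodules or quotients.

Extremal counting arguments for flatness appear in [EO, Sk]. In our setting the supremum $\mu$ is not known in advance to be attained. Part (b) below handles this, as in Doeblin's argument that bounded harmonic functions are constant.

**Lemma 5.2.**

(a) *If $h(R)=0$, then $M\otimes_R-$ is exact and faithful, and $d(M\otimes_RN)=d(M)d(N)/d(R)$ for all $N$.*

(b) *Let $M=T$ be an algebra containing $R$. Suppose there is a constant $\kappa$ such that $h(R\otimes N)\le\kappa\,h(N)$ whenever $N$ is an $R$-submodule of a left $T$-module. Here $R\otimes N$ is the free module. Then $h(R)=0$.*

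*Proof.* (a) Every $N$ is a quotient of $R\otimes N$, so $h=0$ and $t=\mu d$. Thus $t$ is additive on short exact sequences and positive on nonzero modules. For $N'\subseteq N$, the kernel of $M\otimes_RN'\to M\otimes_RN$ therefore has dimension zero, and so vanishes. Taking $N=R$ gives $\mu=d(M)/d(R)$.

(b) Given $N$, let $\overline N$ be its image in $T\otimes_RN$. The identity of $T\otimes_RN$ factors through $T\otimes_R\overline N$. Hence $t(\overline N)\ge t(N)$, while $d(\overline N)\le d(N)$. So $\mu$ is also the supremum over nonzero $R$-submodules of $T$-modules. For such $N$, the ratio $h(N)/d(N)$ can therefore be made arbitrarily small, and

$$h(R)=\frac{h(R\otimes N)}{d(N)}\le\kappa\,\frac{h(N)}{d(N)}.\qquad∎$$

### The symmetric case

Coulembier and Sherman [CS, Theorem A(2)] prove a statement of the following kind for categories with a suitable fiber functor. They also give a counterexample of superexponential growth. We give a direct proof from moderate growth.

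**Lemma 5.3.** *Let $R\ne0$ be a commutative algebra in a symmetric tensor category of moderate growth. If the product of any two nonzero ideals of $R$ is nonzero, then $R$ is simple.*

*Proof.* Suppose that $I$ is an ideal with $0\ne I\ne R$. Put $R_n=R^{\otimes n}$, and let $\iota_i:R\to R_n$ be the inclusion of the $i$-th factor. Let $I_i$ be the ideal generated by $\iota_i(I)$, and let $J_{ij}$ be the ideal generated by the image of $\iota_i-\iota_j$. Put $\Delta_n=\prod_{i<j}J_{ij}$, with $\Delta_1=R$.

The annihilator of $I$ is the kernel of the mate $R\to R\otimes I^*$ of multiplication. It is an ideal, so it is zero by hypothesis. Tensoring this monomorphism with the other factors shows that $I_i$ has zero annihilator in $R_n$.

We claim that $\Delta_n$ is not nilpotent. This is clear for $n=1$. Under $R_{n+1}\to R_n\otimes(R/I)$, the image of $J_{i,n+1}$ contains $I_i\otimes(R/I)$. So the image of $\Delta_{n+1}^m$ contains

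$$(\Delta_nI_1\cdots I_n)^m\otimes(R/I).$$

This is nonzero by induction and the previous paragraph, which proves the claim.

We now use Dedekind's argument to show that the $n!$ permutations of the factors are linearly independent in $\operatorname{End}(R_n)$, for $n\ge2$. Suppose that $\sum_\sigma a_\sigma\sigma=0$ is a nontrivial relation. After composing with a permutation, we may assume $a_1\ne0$. Let $\tau_1,\dots,\tau_m$ be the nonidentity permutations, and consider

$$R_n^{\otimes m}\to R_n,\qquad x_1\otimes\dots\otimes x_m\mapsto\sum_\sigma a_\sigma\prod_{j=1}^m(\sigma x_j-\tau_jx_j).$$

Each $\sigma$ is an algebra map. Expanding the product therefore gives

$$\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-|S|}\Big(\sum_\sigma a_\sigma\sigma\Big)\Big(\prod_{j\in S}x_j\Big)\prod_{j\notin S}\tau_jx_j=0.$$

On the other hand, every term with $\sigma\ne1$ in the unexpanded expression has a zero factor. So the product of the images of the maps $1-\tau_j$ is zero. Each of these images generates an ideal containing some $J_{pq}$, and hence containing $\Delta_n$. Thus $\Delta_n^m=0$, contradicting the claim.

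It follows that $n!\le\dim\operatorname{End}(R^{\otimes n})\le\ell(R^{\otimes n})^2$ for all $n\ge 2$. This contradicts moderate growth. ∎

## 6. Proof of Theorem B

Let $A$ again be simple, exact and commutative. The first two lemmas need no growth hypothesis. Recall that one-sided ideals of a commutative algebra are two-sided.

**Lemma 6.1.** *For a subalgebra $B\subseteq A$, the following are equivalent:*

1. *$B$ is simple and exact;*
2. *$B$ is simple and saturated;*
3. *$-\otimes_BA$ is exact and faithful.*

*Proof.* Assume (1) or (2). Then $-\otimes_BA$ is exact, by Proposition 3.3 in case (2). Let $N\ne0$ be a right $B$-module. The mate $B\to{}^*N\otimes N$ of its action is right $B$-linear and nonzero, so it is a monomorphism. Hence $A$ embeds in ${}^*N\otimes(N\otimes_BA)$, and $N\otimes_BA\ne0$. This proves (3).

Assume (3). If $I$ is a nonzero ideal of $B$, then $IA=A$. So $(B/I)\otimes_BA=0$, and $I=B$. Thus $B$ is simple.

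Induction $\mathcal B_B\to\mathcal B_A$ is monoidal, exact and faithful. Hence exactness of $\otimes_A$ implies exactness of $\otimes_B$.

Finally, $\widehat B\otimes_BA$ embeds in $A\otimes_BA$ with the same image $1\otimes A$ as $B\otimes_BA$. So $(\widehat B/B)\otimes_BA=0$, and $\widehat B=B$. ∎

The point of the next lemma is that $Z$ does not depend on $N$.

**Lemma 6.2.** *Suppose that $A'=\mathbb 1$. There is an object $Z\in\mathcal B$ with the following property. For every subalgebra $B\subseteq A$ and every $B$-submodule $N$ of a left $A$-module, the free left $B$-module $B\otimes N$ embeds in $N\otimes Z$.*

*Proof.* By (4.2), $\mathcal C^-\vee\mathcal C^+=\mathcal D(\mathbb 1)=\mathcal A$. Every $A$-module embeds in a free module, so Lemma 4.1 gives a monomorphism of bimodules

$$\phi:A\otimes A\to F^-(X)\otimes_AF^+(Y)=X\otimes Y\otimes A.$$

Let $\gamma=\phi(1\otimes1)$. Multiplication induces a bimodule map $X\otimes(Y\otimes A)\otimes A\to X\otimes Y\otimes A$. We lift $\phi$ through it by $1\otimes1\mapsto\gamma\otimes1$, and the lift is again a monomorphism. After replacing $Y$ by $Y\otimes A$, we may therefore assume that

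$$\phi(1\otimes1)=\gamma\otimes1\quad\text{for some }\gamma:\mathbb 1\to X\otimes Y.$$

For a left $B$-module $N$, let $\Theta(N)$ be $X\otimes Y\otimes N$ with the action

$$(1\otimes1\otimes l_N)(1\otimes c_{B,Y}\otimes1)(c_{X,B}^{-1}\otimes1\otimes1).$$

The braidings $c_{N,Y}$ and $c_{X,Y\otimes N}^{-1}$ give an isomorphism of $B$-modules $N\otimes Y\otimes X\cong\Theta(N)$. Let $\phi_N:B\otimes N\to\Theta(N)$ be the $B$-linear extension of $\gamma\otimes1_N$.

For a left $A$-module $\widetilde N$, the analogous map $A\otimes\widetilde N\to\Theta(\widetilde N)$ is $\phi\otimes_A\widetilde N$. It is a monomorphism because $A$ is exact. If $N\subseteq\widetilde N$ is a $B$-submodule, then $\phi_N$ is a restriction of this map, so it is a monomorphism too. Take $Z=Y\otimes X$. ∎

**Proof of Theorem B.** By Lemma 6.1, it suffices to show that $-\otimes_BA$ is exact and faithful for every $B\supseteq A'$.

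*Reduction to $A'=\mathbb 1$.* If $I,J$ are nonzero ideals of $A'$, then $IJA=IA=A$, so $IJ\ne0$. Lemma 5.3, applied in the Müger center, shows that $A'$ is simple. It is saturated by §4, and hence exact by Lemma 6.1.

All $A'$-modules are local, so $\mathcal B_{A'}$ is a braided tensor category. It has moderate growth, because tensor powers over $A'$ are quotients of tensor powers in $\mathcal B$. The algebra $A$ is commutative in $\mathcal B_{A'}$, and its subalgebras there are the subalgebras $B\supseteq A'$. For these, modules, relative tensor products and locality are the same in $\mathcal B_{A'}$ as in $\mathcal B$.

Thus $A$ is simple and exact in $\mathcal B_{A'}$. The largest subalgebra over which all $A$-modules are local is still $A'$, which is now the unit object. Replacing $\mathcal B$ by $\mathcal B_{A'}$, we may assume $A'=\mathbb 1$.

*The case $A'=\mathbb 1$.* Take $Z$ from Lemma 6.2. Let $\mathcal B_0$ be any finitely generated tensor subcategory containing $A$ and $Z$, and choose a dimension function $d$ on it by Lemma 5.1. Form $h$ in $\mathcal B_0$ with $R=B$ and $M=A$. For every $B$-submodule $N$ of a left $A$-module in $\mathcal B_0$, Lemma 6.2 gives

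$$h(B\otimes N)\le h(N\otimes Z)=d(Z)\,h(N).$$

By Lemma 5.2, $A\otimes_B-$ is exact and faithful on modules in $\mathcal B_0$. Every short exact sequence lies in some such $\mathcal B_0$, so the same holds in $\mathcal B$. Finally, (2.1) for the algebra $B$ gives a natural isomorphism $N\otimes_BA\cong A\otimes_BN^+$ for right $B$-modules $N$. ∎

## 7. Proof of Theorem D

Let $H$ be a Hopf algebra in a braided tensor category $\mathcal V$ of moderate growth, with structure maps $m,u,\Delta,\varepsilon,S$. The antipode is invertible [T], so ${}_H\mathcal V$ is rigid. All assertions can be checked in finitely generated tensor subcategories containing $H$. We may therefore fix a dimension function $d$.

**Flatness.** Let $i:K\hookrightarrow H$ be a left coideal subalgebra. For a left $H$-module $V$ and a left $K$-module $N$, the algebra map $\Delta:K\to H\otimes K$ makes $V\otimes N$ a $K$-module, denoted $V\triangleright N$.

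Restriction ${}_H\mathcal V\to{}_K\mathcal V$ is a functor of left ${}_H\mathcal V$-module categories. By rigidity, so is its left adjoint:

$$H\otimes_K(V\triangleright N)\cong V\otimes(H\otimes_KN).$$

Form $h$ with $R=K$ and $M=H$. The isomorphism above gives $h(H\triangleright N)=d(H)h(N)$.

For a left $H$-module $\widetilde N$, the $H$-linear map

$$H\otimes\widetilde N\to H\triangleright\widetilde N,\qquad x\otimes n\mapsto x_{(1)}\otimes x_{(2)}n$$

from the free module has inverse $x\otimes n\mapsto x_{(1)}\otimes S(x_{(2)})n$. For a $K$-submodule $N\subseteq\widetilde N$, it restricts to an embedding $K\otimes N\hookrightarrow H\triangleright N$. So Lemma 5.2 applies with $\kappa=d(H)$, and $H\otimes_K-$ is exact and faithful. Since $H\otimes_K\mathbb 1=H/HK^+$, where $K^+=\ker(\varepsilon i)$, we also get

$$d(H/HK^+)=d(H)/d(K).\tag{7.1}$$

**The two maps are well defined.** Let $\pi:H\to C$ be a quotient left module coalgebra, and put $\rho=(1\otimes\pi)\Delta$. By definition, $H^{{\rm co}\,C}$ is the equalizer of $\rho$ and $1\otimes\pi u$. Both maps are left $H$-colinear, so $H^{{\rm co}\,C}$ is a left coideal. It contains the unit.

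Since $\rho$ is $H$-linear, on $H\otimes H^{{\rm co}\,C}$ we have

$$\rho\,m=(m\otimes1)(1\otimes c_{C,H})(\rho\otimes1).$$

On $H^{{\rm co}\,C}\otimes H^{{\rm co}\,C}$ the right side equals $m\otimes\pi u$. So $H^{{\rm co}\,C}$ is a subalgebra.

Reversing all arrows exchanges left coideal subalgebras with quotient left module coalgebras, and it exchanges the two constructions. So $H/HK^+$ is a quotient left module coalgebra. Applying (7.1) in $\mathcal V^{\rm op}$ gives

$$d(H^{{\rm co}\,C})=d(H)/d(C).\tag{7.2}$$

**The two maps are inverse.** We have

$$K\subseteq H^{{\rm co}\,C}\iff\pi i=\pi u\varepsilon i\iff\pi\text{ factors through }H/HK^+.$$

For the first equivalence, apply $\varepsilon\otimes1$ in one direction and use $\Delta(K)\subseteq H\otimes K$ in the other. The second equivalence is dual to the first.

Hence there are a canonical monomorphism $K\to H^{{\rm co}(H/HK^+)}$ and a canonical epimorphism $H/H(H^{{\rm co}\,C})^+\to C$. By (7.1) and (7.2), each has source and target of equal dimension. So both are isomorphisms.

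Finally, [SY, Proposition 5.17] shows, in any braided tensor category, that these maps send normal left coideal subalgebras to quotient Hopf algebras and conversely. So the bijection restricts as claimed. ∎

## 8. On the hypotheses

**The algebra must have finite length.** Both formulas of Theorem A fail for ind-algebras, even in moderate growth.

Let $\mathcal B$ be the category of finite-dimensional $\mathbb Z^2$-graded complex vector spaces. Let the braiding on degrees $(a,b),(a',b')$ be $2^{ab'}$ times the flip. Take $A=\mathbb C[x^{\pm1}]$ with $\deg x=(1,0)$. This is a simple commutative ind-algebra, and all its modules are free.

The finitely generated modules form a tensor category. Its simple objects are the free modules $M_b$ on a generator of degree $(0,b)$, for $b\in\mathbb Z$. The double braiding of $x^n$ with $M_b$ is $2^{nb}$. So $A'=\mathbb 1$, and $M_0$ is the only simple local module. Both formulas now fail:

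* The subalgebra $B=\mathbb C[x^{\pm2}]$ is saturated, but $\alpha\beta(B)=A$.
* The tensor subcategory $\mathcal E$ generated by $M_2$ is proper and contains the local modules, but $\beta\alpha(\mathcal E)=\beta(\mathbb 1)$ is the whole category.

**What is not proved.** I do not know whether the saturation in Theorem A can be omitted when $\mathcal B$ has superexponential growth. By Lemma 6.1, it can be omitted whenever $\langle B,A'\rangle_{\rm alg}$ is simple and exact. I also do not prove that simple commutative algebras are exact in non-finite categories; see [CS] for the state of that problem.
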